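\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\diver}{div}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{mydef}{Definition}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\title[Viscous Potential Flows with Mass-Critical Pressure]{Global Regular Potential Flows of Viscous Compressible Fluids with Mass-Critical Pressure and Large Initial Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is a long-standing question whether the two-dimensional shallow water equations with the viscous term $\nu h\Delta u$ have global solutions when the initial velocity is large. The system has no coercive energy estimate, and the conserved mass is exactly critical for its scaling. We study irrotational flows without any symmetry. We prove that, if the total mass is below a universal multiple of $\nu^2/g$, the solution is globally regular, however large the initial velocity and the maximal depth are. At positive times, it obeys bounds that depend on the data only through the mass. The same holds for the three-dimensional monatomic gas, and the mass condition disappears if the pressure is weakened by an arbitrarily slowly growing factor. For shallow water flows of arbitrary mass, we prove regularity as long as the velocity is bounded in the critical space $L^2$. Unconditional regularity for large mass remains open.
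\end{abstract}

\maketitle

\section{Introduction}

Very few multidimensional models of viscous compressible flow are known to have global regular solutions for large data without symmetry. In this paper, we consider the barotropic equations with constant kinematic viscosity $\nu>0$ on the torus $\T^n=\R^n/\mathbb Z^n$ ($n=2$ or $3$):
\begin{equation}\label{cns}
\begin{cases}
\rho_t+\diver(\rho u)=0,\\
(\rho u)_t+\diver(\rho u\otimes u)+\nabla P(\rho)=\nu\rho\Delta u.
\end{cases}
\end{equation}
Here $\rho$, $u$, and $P$ are the density, velocity, and pressure. The initial data are irrotational:
\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,\ \bar u+\nabla\phi_0),\qquad 0<\rho_0\in C^\infty(\T^n),\quad \phi_0\in C^\infty(\T^n),\quad \bar u\in\R^n.
\end{equation}
The total mass $M=\int_{\T^n}\rho\dd x$ is conserved.

The main example is $n=2$ and $P=\frac g2\rho^2$. Writing $h$ for $\rho$, we obtain the viscous shallow water equations
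\begin{equation}\label{sw}
\begin{cases}
h_t+\diver(hu)=0,\\
u_t+u\cdot\nabla u+g\nabla h=\nu\Delta u;
\end{cases}
\end{equation}
see Bernardi--Pironneau \cite{BP}, Orenga \cite{O}, and Lions \cite[Chapter 8]{L}. Their smooth solutions satisfy
\begin{equation}\label{entropy}
\frac{\mathrm d}{\mathrm dt}\int\Big(\frac12|u|^2+gh\log h\Big)\dd x+\nu\int|\nabla u|^2\dd x=\frac12\int|u|^2\diver u\dd x .
\end{equation}
The right-hand side can be absorbed by the dissipation while $\|u\|_{L^2}$ is small compared with $\nu$. In this way, Orenga \cite{O} constructed global weak solutions for small data; see also Chatelon--Orenga \cite{CO}. Li--Pan--Zhu \cite{LPZ} obtained local classical solutions for large data, with vacuum allowed. For large potential flows, Vaigant--Kazhikhov \cite{VK1} proved global existence in a low Reynolds number approximation, which omits the convection term. We know of no global result for \eqref{sw} itself that admits general large velocities, even irrotational ones.

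Much recent work concerns viscous terms in divergence form. With constant viscosity coefficients, three-dimensional flows can implode, as shown by Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS}. With viscosity proportional to the density, Chen--Zhang--Zhu \cite{CZZ} and Huang--Meng--Zhang \cite{HMZ} proved global regularity for large spherically symmetric data; further symmetric results are in \cite{HLM,Li}. Without symmetry, large-data regularity is known in two dimensions when the bulk viscosity grows with the density \cite{VK2,LLY}, and in the presence of a suitable capillarity \cite{HMZ2}. Haspot \cite{Ha} treated a special class of data with large irrotational part. All these models dissipate the physical energy, and no such estimate is available for \eqref{cns}.

The large-data problem for \eqref{cns} presents three difficulties:
\begin{itemize}
\item the mass is the only evident bound on the density, and it is scale invariant when $P\sim\rho^{1+2/n}$, which is the case of shallow water ($n=2$) and of the monatomic gas ($n=3$);
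\item the pressure destroys the maximum principle of the Burgers equation;
\item the density does not diffuse, so a large velocity can compress all the mass into a tiny ball.
\end{itemize}
Because of the last point, small mass does not keep the pressure small.

We prove two results in the critical case. The first removes every size restriction on the velocity, under a condition on the mass alone. The second is an endpoint regularity theorem for \eqref{sw} with arbitrary mass, analogous to the $L^\infty_tL^3_x$ theorem of Escauriaza--Seregin--\v Sver\'ak \cite{ESS} for the incompressible equations. Both rest on the function $f=e^{-\phi/\nu}$, where $\phi$ is the velocity potential. This function satisfies an equation that is at once a heat equation and a continuity equation for the fluid velocity. The first reading yields a gradient estimate. The second allows us to compare $f$ with the density along the flow.

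Several tools come from earlier work. The exponential substitution is due to Hopf \cite{Ho} and Cole \cite{Co}. Transporting the sum of $\log\rho$ and a potential is a device of \cite{VK1,VK2,L}. The effective velocity $u+\nu\nabla\log\rho$ is that of Bresch--Desjardins \cite{BD}, and we integrate its damped transport equation along characteristics as in \cite{CZZ}. Rescaling at a weighted maximum is a standard route to universal bounds \cite{PQS}, and the superlinear iteration in \S\ref{s7} is of De Giorgi type.

The theorems are stated in \S\ref{s2}, and \S\ref{s3} contains the reformulation and an outline. We bound the density in \S\ref{s4} and the velocity in \S\ref{s5}, and prove global existence in \S\ref{s6}. Flows of arbitrary mass are treated in \S\ref{s7}--\S\ref{s8}. Two standard facts are recalled in Appendix \ref{app}.

\section{Main Theorems}\label{s2}

We assume that $P\in C^\infty(0,\infty)$ and that the enthalpy $H(\rho)=\int_0^\rho P'(s)s^{-1}\dd s$ is finite and positive, with
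\begin{equation}\label{H}
\alpha_1\le\frac{\rho H'(\rho)}{H(\rho)}\le\alpha_2\quad\text{for }\rho>0,\qquad\quad \kappa:=\limsup_{\rho\to\infty}\frac{H(\rho)}{\rho^{2/n}}<\infty,
\end{equation}
for some constants $0<\alpha_1\le\alpha_2$.

\begin{mydef}
A regular solution on $[0,T)$ is a solution $(\rho,u)\in C^\infty([0,T)\times\T^n)$ of \eqref{cns}--\eqref{data} with $\rho>0$.
\end{mydef}

By Lemma \ref{local}, a unique regular solution exists on a maximal interval $[0,T^*)$.

\subsection{Global solutions with large initial velocity}

\begin{thm}\label{th1}
Let $n=2$ or $3$, and assume \eqref{H}. There is a constant $\varepsilon_0>0$, depending only on $(n,\alpha_1,\alpha_2)$, such that $T^*=\infty$ for all data \eqref{data} satisfying
\begin{equation}\label{small}
\kappa M^{2/n}\le\varepsilon_0\nu^2 .
\end{equation}
Moreover, for every $t_0>0$,
\begin{equation}\label{univ}
\sup_{t\ge t_0}\big(\|u(t)-\bar u\|_{L^\infty}+\|\rho(t)\|_{L^\infty}\big)\le C,
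\end{equation}
where $C$ depends only on $(t_0,M,P,\nu,n)$.
\end{thm}

\begin{cor}
The conclusions of Theorem \ref{th1} hold in each of the following cases:
\begin{enumerate}
\item[(i)] the shallow water equations \eqref{sw}, with $gM\le\varepsilon_0\nu^2$;
\item[(ii)] $n=3$ and $P=A\rho^{5/3}$, with $\frac52AM^{2/3}\le\varepsilon_0\nu^2$;
\item[(iii)] any law \eqref{H} with $\kappa=0$, such as $H=\rho^{2/n}/\log\log(e^e+\rho)$, with arbitrary mass.
\end{enumerate}
\end{cor}

\subsection{Shallow water flows of arbitrary mass}

\begin{thm}\label{th2}
Let $(h,u)$ be the maximal regular solution of \eqref{sw} with data \eqref{data} of any mass $M$. If $\|u(t)-\bar u\|_{L^2}\le E_0$ on $[0,T^*)$, then $T^*=\infty$ and
\begin{equation}\label{ess}
\|u(t)-\bar u\|_{L^\infty}^2+\|h(t)\|_{L^\infty}\le C(E_0,M,g,\nu)\big(1+t^{-1}\big)\qquad\text{for }t>0 .
\end{equation}
If instead $T^*<\infty$, then both parts of the functional in \eqref{entropy} are unbounded:
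\begin{equation}\label{both}
\limsup_{t\to T^*}\int_{\T^2}|u|^2\dd x=\infty,\qquad \limsup_{t\to T^*}\int_{\T^2}h\log h\dd x=\infty .
\end{equation}
\end{thm}

\begin{rk}
Condition \eqref{small} is scale invariant, so the same $\varepsilon_0$ works on a torus of any side length. The condition involves neither the initial velocity nor $\|\rho_0\|_{L^\infty}$. In particular, both terms of the functional in \eqref{entropy} may be arbitrarily large initially.
\end{rk}

\begin{rk}
These theorems do not settle the whole large-data problem for \eqref{sw}. We use irrotationality throughout, and we do not know whether \eqref{both} can occur when the mass is large.
\end{rk}

\section{Notation, Reformulation, and Strategy of the Proofs}\label{s3}

\subsection{Notation}
Periodic functions are regarded as functions on $\R^n$. We write $B_r(y)$ for a ball, $B_r=B_r(0)$, $D_t=\partial_t+u\cdot\nabla$, and $H=H(\rho)$. The operator $e^{s\Delta}$ is convolution with $\Gamma_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/(4s)}$. The positive constants $C$ and $c$ may change from line to line.

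\subsection{Reformulation}
A Galilean transformation reduces to $\bar u=0$. Replacing $(t,u,H)$ by $(\nu t,u/\nu,H/\nu^2)$, we may also take $\nu=1$. For \eqref{sw}, we absorb $g/\nu^2$ into $h$, so that $H=h$.

The vorticity solves a linear homogeneous parabolic system, and hence remains zero. Thus $u=\nabla\phi$ for the periodic function $\phi$ defined by $\phi(0)=\phi_0$ and
\begin{equation}\label{bern}
\phi_t=\diver u-\tfrac12|u|^2-H .
\end{equation}
Set $w=e^{-\phi/2}$ and $f=w^2$. Then
\begin{equation}\label{w}
u=-\frac{2\nabla w}{w}=-\frac{\nabla f}{f},\qquad\quad w_t-\Delta w=\tfrac12Hw .
\end{equation}
In particular, for $t'<t$,
\begin{equation}\label{duh}
w(t)=e^{(t-t')\Delta}w(t')+\frac12\int_{t'}^te^{(t-s)\Delta}(Hw)(s)\dd s\ \ge\ e^{(t-t')\Delta}w(t').
\end{equation}
Since $fu=-\nabla f$, the equation for $f$ has the two forms
\begin{equation}\label{f}
f_t-\Delta f=f_t+\diver(fu)=\big(H-\tfrac12|u|^2\big)f .
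\end{equation}
Comparing the second form with the continuity equation gives
\begin{equation}\label{ratio}
D_t\log\frac\rho f=\frac12|u|^2-H .
\end{equation}
The effective velocity is $v=\nabla\log(\rho/f)=u+\nabla\log\rho$. As $\nabla u$ is symmetric, the gradient of \eqref{ratio} is
\begin{equation}\label{v}
D_tv+\big(\nabla u+P'(\rho)\big)(v-u)=0 .
\end{equation}

By \emph{rescaling at $(t_*,x_*)$ with length $\ell$}, we mean passing to the functions
\[
\big(\rho,\ \ell u,\ w/w(t_*,x_*)\big)(t_*+\ell^2t,\ x_*+\ell x)
\]
and the enthalpy $\ell^2H$. This preserves the equations, the constants $(\alpha_1,\alpha_2)$, and the norms $\|H\|_{L^{n/2}}$ and $\|u\|_{L^n}$ on corresponding sets. It also makes $w(0,0)=1$. For \eqref{sw}, we call $\ell^2h$ the rescaled depth. Below, a \emph{solution} is a smooth solution of these equations, of any spatial period, with $\rho,w>0$.

\subsection{Strategy}
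For Theorem \ref{th1}, we estimate $|\nabla f|=w^2|u|$ rather than $|u|$. After rescaling at a maximum of this quantity, $w$ grows at most like $|x|^{1/2}$. The Duhamel integral for $\nabla w$ then converges at large scales, where the mass makes it small. At small scales, it is controlled by a pointwise bound on $H$, which comes from the damping in \eqref{ratio}.

For Theorem \ref{th2}, the mass is not small, and we must show that it cannot concentrate. A concentration that stays in place would make $\phi$ grow logarithmically, which the $L^2$ bound forbids. The harder case is a concentration that moves much faster than diffusion. We exclude it by subtracting the two forms of \eqref{f}, suitably truncated. The gradient terms cancel, and what remains bounds the time integral of the mass in a region. This estimate is iterated from large scales to small ones.

\section{Local Upper Bound of the Density}\label{s4}

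\begin{lem}\label{dens}
Let a solution satisfy $f(0,0)=1$ and, on $[-1,0]\times B_1$,
\[
|\nabla f|\le1+f,\qquad\quad \int_{B_1}H(t)\dd x\le E .
\]
There exist $\tau,C>0$, depending only on $(n,\alpha_1,\alpha_2,E)$, such that
\[
\tfrac12\le f\le\tfrac32,\qquad H\le C\qquad\text{on }[-\tau,0]\times B_{1/80}.
\]
\end{lem}

\begin{proof}
\textbf{1.} Fix a smooth probability density $\eta$ supported in $B_{1/40}$, and let $\bar f(t)=\int\eta f(t)\dd x$. The function $\log(1+f)$ is $1$-Lipschitz in $x$. Hence $|\bar f(0)-1|\le\frac18$, and the inequality $|\bar f(t)-1|\le\frac14$ implies
\begin{equation}\label{box}
\tfrac12\le f(t)\le\tfrac32,\qquad |u(t)|\le3\qquad\text{on }B_{1/40}.
\end{equation}
At such times, \eqref{f} gives
\[
|\bar f'(t)|=\Big|\int f\Delta\eta\dd x+\int\eta\big(H-\tfrac12|u|^2\big)f\dd x\Big|\le C(n)(1+E).
\]
By continuity, \eqref{box} holds on $[-2\tau,0]$ for some $\tau=\tau(n,E)\in(0,\frac1{240}]$.

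\smallskip
\textbf{2.} Let $(t,x)\in[-\tau,0]\times B_{1/80}$. By \eqref{box}, the particle path through $(t,x)$ lies in $B_{1/40}$ during $[t-\tau,t]$. Along it, set $y=H(\rho/(2f))$. Then $y\le H(\rho)\le3^{\alpha_2}y$, and \eqref{ratio} gives $D_t\log(\rho/f)\le\frac92-y$. By \eqref{H},
\[
D_ty\le-\tfrac12\alpha_1y^2\qquad\text{whenever }y\ge9 .
\]
Therefore $y(t)\le9+2/(\alpha_1\tau)$, whatever the value of $y(t-\tau)$.
\end{proof}

If $|u|\le1$, then $|\nabla f|\le f$. Rescaling at an arbitrary point thus gives the following consequence.

\begin{cor}\label{cdens}
Suppose that, during $[t-\ell^2,t]$, one has $|u|\le1/\ell$ and $\|H\|_{L^{n/2}(B_\ell(y))}\le E$ for all $y$. Then $\|H(t)\|_{L^\infty}\le C(n,\alpha_1,\alpha_2,E)\,\ell^{-2}$.
\end{cor}

\section{Global Uniform Bound of the Velocity}\label{s5}

In this section, constants depend only on $(n,\alpha_1,\alpha_2)$ unless we say otherwise.

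\begin{lem}\label{gain}
There exist $\varepsilon_1\in(0,1)$ and $R\ge1$ with the following property. If a solution on $[-R^2,0]\times\R^n$ satisfies
\[
f(0,0)=1,\qquad|\nabla f|\le1,\qquad\sup_{t,y}\|H(t)\|_{L^{n/2}(B_R(y))}\le\varepsilon_1,
\]
then $|u(0,0)|\le\frac1{16}$.
\end{lem}

\begin{proof}
The constants below are independent of $\varepsilon_1$ and $R$. For $0<s\le R^2$, \eqref{duh} gives
\begin{equation}\label{min}
1=w(0,0)\ge\int\Gamma_s(y)w(-s,y)\dd y\ge c\inf_{B_{\sqrt s}}w(-s).
\end{equation}
Since $w^2$ is $1$-Lipschitz in $x$, it follows that
\begin{equation}\label{growth}
w(-s,y)\le C\big(1+\sqrt s+|y|\big)^{1/2}.
\end{equation}
Differentiating \eqref{duh} and using \eqref{growth} at $s=R^2$, we obtain
\[
|\nabla w(0,0)|\le CR^{-1/2}+\int_0^{R^2}J(s)\dd s,\qquad J(s):=\int|\nabla\Gamma_s(y)|\,(Hw)(-s,y)\dd y .
\]

By H\"older's inequality, the integral of $H$ over any ball of radius $\sqrt s$ is at most $C\varepsilon_1s^{(n-2)/2}$. Also, $|\nabla\Gamma_s|\le Cs^{-(n+1)/2}e^{-|y|^2/(8s)}$. Summing over a covering by such balls, and using \eqref{growth}, gives
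\begin{equation}\label{J}
J(s)\le C\varepsilon_1s^{-3/2}\big(1+s^{1/4}\big).
\end{equation}
For small $s$, we apply Lemma \ref{dens} with $E=C(n)$. If $s\le\tau$, the ball $B_{1/80}$ contributes at most $Cs^{-1/2}$ to $J(s)$. By the same covering, its complement contributes at most $Cs^{-3/2}e^{-c/s}$. Hence $J(s)\le Cs^{-1/2}$ for $s\le\tau$.

Take $\varepsilon_1\le\tau$, and use the last bound for $s\le\varepsilon_1$ and \eqref{J} for $s>\varepsilon_1$. Then
\[
|u(0,0)|=2|\nabla w(0,0)|\le C\big(R^{-1/2}+\varepsilon_1^{1/2}\big).
\]
It remains to choose $R$ large and $\varepsilon_1$ small.
\end{proof}

\begin{lem}\label{vel}
Suppose that, for some $r_0\in(0,\frac12]$, the maximal regular solution satisfies
\begin{equation}\label{nonconc}
\|H(t)\|_{L^{n/2}(B_{r_0}(y))}\le\varepsilon_1\qquad\text{for all }t<T^*\text{ and all }y .
\end{equation}
Then $|u|+H\le C(n,\alpha_1,\alpha_2,r_0,t_0)$ on $[t_0,T^*)\times\T^n$ for every $t_0\in(0,T^*)$.
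\end{lem}

\begin{proof}
The function $\mathcal I(t)=\int_{\T^n}w\dd x$ is nondecreasing by \eqref{w}.

\smallskip
\textbf{1. Gradient estimate.} Let $0<t_1<T^*$, $\theta=\min\{t_1,r_0^2\}$, and $\beta=n+\frac12$. We claim that
\begin{equation}\label{Q}
Q:=\max_{[t_1-\theta,t_1]\times\T^n}(t-t_1+\theta)^\beta|\nabla f|\le C\,\mathcal I(t_1)^2 .
\end{equation}
Assume that $Q>0$, and let the maximum be attained at $(t_*,x_*)$. Put
\[
s=t_*-t_1+\theta,\qquad f_*=f(t_*,x_*),\qquad K=2^\beta|\nabla f(t_*,x_*)|,\qquad\ell=f_*/K .
\]
Then $|\nabla f|\le K$ during $[t_*-\frac s2,t_*]$. After rescaling at $(t_*,x_*)$ with length $\ell$, we have $|\nabla f|\le1$ on the corresponding interval, and $|u(0,0)|=2^{-\beta}>\frac1{16}$. If $R^2\ell^2\le s/2$, then $R\ell\le r_0$, and \eqref{nonconc} contradicts Lemma \ref{gain}. Hence $\ell\ge\sqrt s/(2R)$.

In the original variables, this implies $f(t_*)\ge f_*/2$ on the ball of radius $\sqrt s/(4R)$ about $x_*$. Thus $\mathcal I(t_1)\ge\mathcal I(t_*)\ge cs^{n/2}f_*^{1/2}$, and
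\[
Q\le s^\beta f_*/\ell\le Cs^nf_*\le C\,\mathcal I(t_1)^2 .
\]

\textbf{2. Two-sided bounds for $w$.} Constants may now depend also on $(r_0,t_0)$. By \eqref{Q} and $\min f\le\mathcal I^2$,
\[
\|\nabla f(t)\|_{L^\infty}+\|f(t)\|_{L^\infty}\le C\,\mathcal I(t)^2\qquad\text{for }t\ge t_0/4 .
\]
Covering $\T^n$ by balls of radius $r_0$ gives $\int_{\T^n}H\dd x\le C$. Therefore $\mathcal I'=\frac12\int Hw\dd x\le C\mathcal I$ for $t\ge t_0/4$. The periodic heat kernel at time $t_0/4$ has a positive lower bound. So, for $t\ge t_0/2$, \eqref{duh} yields
\[
w(t,x)\ge c\,\mathcal I(t-t_0/4)\ge c\,\mathcal I(t).
\]
Consequently, $|u|=|\nabla f|/f\le C$ for $t\ge t_0/2$. Corollary \ref{cdens}, with a small fixed $\ell$, now bounds $H$ for $t\ge t_0$.
\end{proof}

\section{Bound of the Effective Velocity and Global Well-Posedness}\label{s6}

\begin{lem}\label{cont}
If $T^*<\infty$, then $|u|+H$ is unbounded on $[0,T^*)\times\T^n$.
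\end{lem}

\begin{proof}
Suppose that it is bounded. Constants in this proof may depend on the solution and on $T^*$. By the maximum principle for \eqref{w}, $w$ stays between two positive constants. By \eqref{ratio}, so does $\rho$; in particular, no vacuum forms.

Let $V(t)=e+\sup_{s\le t}\|v(s)\|_{L^\infty}$. Since $\nabla H=P'(\rho)(v-u)$, we have $|Hw|\le C$ and $|\nabla(Hw)|\le CV(t)$ up to time $t$. Hence \eqref{duh} gives
\[
\|\nabla^2w(t)\|_{L^\infty}\le C+C\int_0^t\min\big\{s^{-1},V(t)s^{-1/2}\big\}\dd s\le C\log V(t).
\]
The same bound holds for $\nabla u=-2w^{-1}\nabla^2w+\frac12u\otimes u$. Integrating \eqref{v} along particle paths, we get
\[
V(t)\le C+C\int_0^tV\log V\dd s .
\]
As in \cite{BKM}, this shows that $V$ is bounded. Thus $(\log\rho,u)$ is bounded in $W^{1,\infty}$, which contradicts Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\varepsilon_0=\varepsilon_1/2$. By \eqref{small}, there is $\kappa'>\kappa$ with $\kappa'M^{2/n}\le\frac34\varepsilon_1$. By \eqref{H}, $H(\rho)\le\kappa'\rho^{2/n}+C$ for all $\rho>0$. Conservation of mass then gives
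\[
\|H(t)\|_{L^{n/2}(B_r(y))}\le\tfrac34\varepsilon_1+Cr^2\qquad\text{for }r\le\tfrac12 .
\]
So \eqref{nonconc} holds with $r_0$ depending only on $(M,P,\nu,n)$. Lemmas \ref{vel} and \ref{cont} imply $T^*=\infty$. Since $H(\rho)\to\infty$ as $\rho\to\infty$, Lemma \ref{vel} also gives \eqref{univ}.
\end{proof}

\section{Non-Concentration of Mass for Shallow Water Flows}\label{s7}

From now on, $n=2$ and $H=h$. Squares are always parallel to the axes. In this section, we consider a solution on $[-\Lambda,0]\times\R^2$ such that
\begin{equation}\label{hyp}
|u|\le1,\qquad\quad\int_S\big(|u|^2+h\big)(t)\dd x\le E\quad\text{for all $t$ and all squares $S$ of side at most }\Lambda .
\end{equation}
Constants depend only on $E$, unless a subscript indicates otherwise. The aim is to show that, when $\Lambda$ is large, a fixed ball contains little mass at time $0$.

\subsection{Comparison with the heat flow}
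For $r\ge1$ with $4r^2\le\Lambda$, define
\[
m_r=\exp\big(-\tfrac12e^{r^2\Delta}\phi(0)\big),\quad w_r(t)=e^{(t+4r^2)\Delta}w(-4r^2),\quad W_r=\frac w{w_r},\quad U_r=-\frac{2\nabla w_r}{w_r}.
\]
The function $m_r$ depends only on $x$, and $W_r\ge1$ by \eqref{duh}.

\begin{lem}\label{level}
Let $S$ be any square of side $r$. Then:
\begin{enumerate}
\item[(i)] $m_r(x)\le e^{C|x-y|/r}m_r(y)$, and $c\,m_r\le m_{2r}\le Cm_r$;
\item[(ii)] for $t\in[-2r^2,0]$,
\[
c\,m_r\le w_r\le Cm_r,\qquad r|U_r|+r^2|\nabla U_r|\le C,\qquad\int_SW_r^{14}\dd x\le Cr^2;
\]
\item[(iii)] $\displaystyle\int_{-4r^2}^0\int_S\frac{hw}{m_r}\dd x\dd t\le Cr^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s\in[r^2,4r^2]$ and $t\in[-4r^2,0]$. We estimate Gaussian integrals by summing over a grid of squares of side $r$. From \eqref{hyp},
\[
r|e^{s\Delta}u|+r^2|e^{s\Delta}\diver u|+r^2e^{s\Delta}\big(|u|^2+h\big)\le C .
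\]
With \eqref{bern}, this bounds the derivatives of $e^{s\Delta}\phi(t)$ in $x$, $s$, and $t$. Hence
\begin{equation}\label{avg}
|\nabla e^{s\Delta}\phi(t)|\le C/r,\qquad\quad|e^{s\Delta}\phi(t)-e^{r^2\Delta}\phi(0)|\le C,
\end{equation}
which proves (i).

Let $\phi_S(t)$ be the mean of $\phi(t)$ over $S$. By the Poincar\'e inequality, $\int_S|\phi-\phi_S|\dd x\le Cr^2$, and the means over adjacent squares differ by at most $C$. Thus $|e^{r^2\Delta}\phi(t)-\phi_S(t)|\le C$ on $S$. Lemma \ref{trud} and \eqref{avg} now give
\begin{equation}\label{mt}
\int_S\big(w(t)/m_r\big)^{14}\dd x\le Cr^2 .
\end{equation}
Summing over the grid and using (i), we deduce that
\begin{equation}\label{heat}
|\nabla^ke^{s\Delta}w(t)|\le Cr^{-k}m_r\qquad\text{for }k=0,1,2 .
\end{equation}
Jensen's inequality and \eqref{avg} give $e^{s\Delta}w(t)\ge\exp(-\frac12e^{s\Delta}\phi(t))\ge c\,m_r$. Together with \eqref{mt}--\eqref{heat}, this proves (ii).

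Finally, for $z\in S$, \eqref{duh} and \eqref{heat} imply
\[
Cm_r(z)\ge\big(e^{r^2\Delta}w(0)\big)(z)\ge\frac12\int_{-4r^2}^0\int_S\Gamma_{r^2-t}(z-x)\,hw\dd x\dd t\ge\frac c{r^2}\int_{-4r^2}^0\int_Shw\dd x\dd t .
\]
In view of (i), this is (iii).
\end{proof}

\subsection{The basic inequality}
For $a>0$, let
\[
\varphi(x)=\Big(1+\exp\frac{\sqrt{|x|^2+r^2}-a}{r}\Big)^{-1}.
\]
This weight satisfies
\begin{equation}\label{phi}
r|\nabla\varphi|\le\varphi,\qquad r^2|\Delta\varphi|\le C\varphi,\qquad\varphi\ge\tfrac14\ \text{ on }B_a,\qquad\varphi\le\min\big\{1,e^{-(|x|-a)/(2r)}\big\}.
\end{equation}

\begin{lem}\label{basic}
Write $W=W_r$, and set
\[
G=\min\{W^2,r^2h\},\qquad\quad\mathcal R(t)=\int_{\R^2}\varphi\big((W-1)^2+(W-1)^4\big)\dd x .
\]
Then
\begin{equation}\label{key}
\int_{-r^2}^0\int_{\R^2}\varphi\,hW\dd x\dd t\le C\int_{\R^2}\varphi\,G(0)\dd x+\frac C{r^2}\int_{-2r^2}^0\mathcal R(t)\dd t .
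\end{equation}
\end{lem}

\begin{proof}
We work on $[-2r^2,0]$ and write $U=U_r$. Since $w_r$ solves the heat equation,
\begin{equation}\label{W}
W_t+U\cdot\nabla W-\Delta W=\tfrac12hW,\qquad\quad u=U-\frac{2\nabla W}W .
\end{equation}
All functions other than $\varphi$ are periodic, and $\varphi$ decays exponentially. This justifies the integrations by parts below.

\smallskip
\textbf{1. Transport estimate.} It follows from \eqref{W} that
\[
(W^2)_t+\diver(W^2u)=(h+\diver U)W^2-2|\nabla W|^2 .
\]
Let $\mathcal D=\{W^2<r^2h\}$. Since $r^2h$ solves the continuity equation, the Lipschitz function $G$ satisfies, almost everywhere,
\[
G_t+\diver(Gu)=\mathbf 1_{\mathcal D}\big((h+\diver U)W^2-2|\nabla W|^2\big).
\]
We test this equation with $\varphi$. By \eqref{W}, \eqref{phi}, and Lemma \ref{level}(ii), the flux term obeys
\[
|Gu\cdot\nabla\varphi|\le\varphi\,W^{-2}|\nabla W|^2+Cr^{-2}\varphi\,(G+G^2).
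\]
On $\mathcal D$ we have $W^2=G$, and off $\mathcal D$ we have $hW^2=r^{-2}GW^2$. Also, $G+G^2\le2GW^2$. Therefore $Y=\int\varphi G\dd x$ satisfies
\begin{equation}\label{Y}
Y'\ge\int\varphi\Big(hW^2-\big(2+W^{-2}\big)|\nabla W|^2\Big)\dd x-\frac C{r^2}\int\varphi\,GW^2\dd x .
\end{equation}

\textbf{2. Parabolic estimate.} Let $\Phi(W)=(W-1)^2+W-1-\log W$. For $W\ge1$,
\[
0\le\Phi\le2(W-1)^2,\qquad\tfrac12W\Phi'=W^2-\tfrac12(W+1),\qquad\Phi''=2+W^{-2}.
\]
Thus $I=\int\varphi\,\Phi(W)\dd x$ satisfies $0\le I\le2\mathcal R$. By \eqref{W},
\begin{equation}\label{I}
I'=\int\varphi\Big(hW^2-\tfrac12h(W+1)-\big(2+W^{-2}\big)|\nabla W|^2\Big)\dd x+\int\Phi\,\big(\Delta\varphi+\diver(\varphi U)\big)\dd x .
\end{equation}
The last integral is at most $Cr^{-2}\mathcal R$.

\smallskip
\textbf{3. Cancellation.} Considering $W\le2$ and $W>2$ separately, we see that $GW^2\le4G+16(W-1)^4$. Subtract \eqref{I} from \eqref{Y}, and let $Z=Y-I$. Since $Y\le Z+2\mathcal R$, there is a constant $C_*$ such that
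\[
Z'+\frac{C_*}{r^2}Z\ge\frac12\int\varphi\,hW\dd x-\frac C{r^2}\mathcal R .
\]
Multiply by $e^{C_*t/r^2}$ and integrate over $(t',0)$, using $Z(0)\le Y(0)$ and $-Z(t')\le2\mathcal R(t')$. Averaging over $t'\in(-2r^2,-r^2)$ yields \eqref{key}.
\end{proof}

\subsection{Iteration over scales}
Define
\[
\mathcal P(r,a)=\frac1{r^2}\int_{-r^2}^0\int_{B_a}\frac{hw}{m_r}\dd x\dd t .
\]
The radius $a$ may be much larger than $r$, so that $\mathcal P$ also detects rapidly moving mass.

\begin{lem}\label{step}
There is a constant $C_1=C_1(E)\ge1$ such that, if $1\le R\le r$, $16r^2\le\Lambda$, $b\ge1$, and $a'=a+br$, then
\[
\mathcal P(r,a)\le C_1\Big(\mathcal P(2r,a')^{6/5}+\frac Rr+\int_{B_{a'}\setminus B_R}h(0)\dd x+\frac{a'}re^{-b/2}\Big).
\]
\end{lem}

\begin{proof}
By Lemma \ref{level}(ii), the left-hand side of \eqref{key} is at least $cr^2\mathcal P(r,a)$. We estimate the two terms on its right-hand side. We shall use twice that a function $q\ge0$, whose integral over every square of side $r$ is at most $C$, satisfies
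\begin{equation}\label{tail}
\int_{|y|\ge a'}e^{-(|y|-a)/(2r)}q(y)\dd y\le C\frac{a'}re^{-b/2}.
\end{equation}

\textbf{1. The term at time $0$.} On $B_R$, we use $G\le W^2$ and $\int_{B_R}W^2\le|B_R|^{1/2}\|W\|_{L^4(B_r)}^2\le CRr$. Elsewhere, we use $G\le r^2h$ and \eqref{tail}. This gives
\[
\frac1{r^2}\int\varphi\,G(0)\dd x\le C\frac Rr+\int_{B_{a'}\setminus B_R}h(0)\dd x+C\frac{a'}re^{-b/2}.
\]

\textbf{2. The remainder.} Let $\mu=hw/m_r$. For $z\in r\mathbb Z^2$, set
\[
S_z=z+[0,r)^2,\qquad\quad\pi_z=\frac1{r^2}\int_{-4r^2}^0\int e^{-|y-z|/r}\mu\dd y\dd s ,
\]
and let $\langle\cdot\rangle_z$ denote the mean over $(-2r^2,0)\times S_z$. Lemma \ref{level}(iii) gives $\pi_z\le C$. For $(t,x)\in(-2r^2,0)\times S_z$, \eqref{duh} and Lemma \ref{level} imply
\begin{align*}
W(t,x)-1&\le C\int_{-4r^2}^t\int\Gamma_{t-s}(x-y)\,e^{C|x-y|/r}\mu\dd y\dd s\\
&\le C\int_{-4r^2}^t\int\Gamma_{2(t-s)}(x-y)\,e^{-|y-z|/r}\mu\dd y\dd s .
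\end{align*}
The norm of $(s,x)\mapsto\Gamma_{2s}(x)$ in $L^{3/2}((0,4r^2)\times\R^2)$ is $Cr^{2/3}$. Minkowski's inequality therefore gives $\langle(W-1)^{3/2}\rangle_z\le C\pi_z^{3/2}$. Since $(W-1)^2+(W-1)^4\le2(W-1)^{6/5}W^{14/5}$, H\"older's inequality yields
\[
\big\langle(W-1)^2+(W-1)^4\big\rangle_z\le2\big\langle(W-1)^{3/2}\big\rangle_z^{4/5}\big\langle W^{14}\big\rangle_z^{1/5}\le C\pi_z^{6/5}.
\]

Split $\pi_z=\pi_z'+\pi_z''$ into the contributions of $|y|<a'$ and $|y|\ge a'$. Since $\varphi\le C\varphi(z)$ on $S_z$ and $\pi_z''\le C$,
\[
\frac1{r^4}\int_{-2r^2}^0\mathcal R\dd t\le C\sum_z\varphi(z)\pi_z^{6/5}\le C\Big(\sum_z\pi_z'\Big)^{6/5}+C\sum_z\varphi(z)\pi_z'' .
\]
Here $\sum_z\pi_z'\le C\mathcal P(2r,a')$, because $m_r$ and $m_{2r}$ are comparable. By \eqref{phi},
\[
\sum_z\varphi(z)e^{-|y-z|/r}\le Ce^{-(|y|-a)/(2r)}.
\]
Hence $\sum_z\varphi(z)\pi_z''\le C(a'/r)e^{-b/2}$, by \eqref{tail} with $q=r^{-2}\int_{-4r^2}^0\mu\dd s$ and Lemma \ref{level}(iii).
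\end{proof}

The next lemma provides a scale at which the iteration can start.

\begin{lem}\label{start}
Let $L\ge1$ and $\eta>0$. There is $r_*=r_*(E,L,\eta)\ge4$ such that, whenever $r_0\ge r_*$ and $\Lambda\ge4r_0^8$, some $\lambda=2^Jr_0\in[r_0^3,r_0^4]$, $J\in\mathbb N$, satisfies $\mathcal P(\lambda,4L\lambda)\le\eta$.
\end{lem}

\begin{proof}
\textbf{1. Choice of the scale.} Let $F=\frac12|u|^2+h$ and $\bar r=r_0^4$. By \eqref{bern} and \eqref{avg},
\begin{align*}
\int_0^{4\bar r^2}\int\Gamma_s(y)F(-s,y)\dd y\dd s&=\big(e^{4\bar r^2\Delta}\phi(-4\bar r^2)\big)(0)-\phi(0,0)\\
&\le C+\big|\big(e^{\bar r^2\Delta}\phi(0)\big)(0)-\phi(0,0)\big| .
\end{align*}
The last term is at most
\[
\int_0^{\bar r^2}\int|\nabla\Gamma_s(y)|\,|u(0,y)|\dd y\dd s=\int\frac{e^{-|y|^2/(4\bar r^2)}}{2\pi|y|}|u(0,y)|\dd y\le C\sqrt{\log r_0}.
\]
Here we used $|u|\le1$ on $B_1$, and the Cauchy--Schwarz inequality with \eqref{hyp} elsewhere.

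Fix $\theta\in(0,1)$. There are at least $c\log r_0$ admissible values of $\lambda$, and the intervals $(\theta\lambda^2,4\lambda^2)$ overlap at most $C_\theta$ times. For one of these values,
\begin{equation}\label{good}
\int_{\theta\lambda^2}^{4\lambda^2}\int\Gamma_s(y)F(-s,y)\dd y\dd s\le\frac{C_\theta}{\sqrt{\log r_0}} .
\end{equation}

\textbf{2. Smallness at this scale.} Let $B=B_{5L\lambda}$ and $W=W_\lambda(0)$. Jensen's inequality and \eqref{bern} give
\[
2\log W\le e^{4\lambda^2\Delta}\phi(-4\lambda^2)-\phi(0)=\int_0^{4\lambda^2}e^{s\Delta}F(-s)\dd s .
\]
For $s\le4\lambda^2$, we have $\int_B\Gamma_s(x-y)\dd x\le\min\{1,C_Le^{-|y|/\lambda}\}$. Integrate the previous inequality over $B$. By \eqref{hyp}, the regions $\{s\le\theta\lambda^2\}$ and $\{|y|\ge\lambda/\theta\}$ contribute at most $C_L\theta\lambda^2$. In the remaining region, $\Gamma_s(y)\ge c_\theta\lambda^{-2}$, and \eqref{good} applies. Hence
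\begin{equation}\label{logW}
\frac1{\lambda^2}\int_B\log W\dd x\le C_L\theta+\frac{C_\theta}{\sqrt{\log r_0}} .
\end{equation}

For $y\in B_{4L\lambda}$ and $s\le\lambda^2$, the ball $B_\lambda(y)$ lies in $B$, carries a fixed fraction of $\Gamma_s(\cdot-y)$, and $w_\lambda(0)\le Cm_\lambda(y)$ on it. So \eqref{duh} gives the first inequality in
\[
\mathcal P(\lambda,4L\lambda)\le\frac C{\lambda^2}\int_B(W-1)\dd x\le C_L\Big(\frac1{\lambda^2}\int_B\log W\dd x\Big)^{1/2}.
\]
The second follows from $W-1\le W\sqrt{\log W}$ and Lemma \ref{level}(ii). In view of \eqref{logW}, it suffices to choose first $\theta$ small and then $r_*$ large.
\end{proof}

\begin{lem}\label{nomass}
For all $R_0\ge1$ and $\delta>0$, there is $\Lambda_0=\Lambda_0(E,R_0,\delta)$ such that \eqref{hyp} with $\Lambda\ge\Lambda_0$ implies
\[
\int_{B_{R_0}}h(0)\dd x\le\delta .
\]
\end{lem}

\begin{proof}
\textbf{1. Parameters.} Let $\eta\in(0,1)$ satisfy $C_1\eta^{1/5}\le\frac14$, and put $N=4C_1/\eta$. Choose $L\ge1$ such that $4b^2e^{-b/2}\le1/N$ for all $b\ge L$. Define
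\[
R_1=\max\{R_0,r_*(E,L,\eta)\},\qquad R_{k+1}=4L(NR_k)^4,\qquad k_*=\lceil NE\rceil,\qquad\Lambda_0=R_{k_*+1}^3 .
\]
By \eqref{hyp}, there is $k\le k_*$ with
\begin{equation}\label{ann}
\int_{B_{R_{k+1}}\setminus B_{R_k}}h(0)\dd x\le\frac1N .
\end{equation}
Set $r_0=NR_k$, and let $\lambda=2^Jr_0$ be given by Lemma \ref{start}.

\smallskip
\textbf{2. Iteration.} For $0\le j\le J$, let
\[
r_j=2^jr_0,\qquad a_j=\lambda+L\sum_{0\le i<j}\sqrt{\lambda r_i},\qquad p_j=\mathcal P(r_j,a_j).
\]
Then $a_J\le4L\lambda\le R_{k+1}$, so that $p_J\le\eta$. For $j<J$, we have $a_{j+1}=a_j+br_j$ with $b=L\sqrt{\lambda/r_j}\ge L$, and $a_{j+1}/r_j\le4b^2$. Lemma \ref{step} with $R=R_k$, together with \eqref{ann}, gives
\[
p_j\le C_1\Big(p_{j+1}^{6/5}+\frac3N\Big)=C_1p_{j+1}^{6/5}+\frac34\eta .
\]
By downward induction, $p_0\le\eta$.

\smallskip
\textbf{3. Conclusion.} Since $|u|\le1$ and $R_0+r_0^2\le r_0^3\le\lambda$, the particles in $B_{R_0}$ at time $0$ lie in $B_\lambda$ throughout $[-r_0^2,0]$. On this interval, $w\ge w_{r_0}\ge c\,m_{r_0}$. Therefore
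\[
\int_{B_{R_0}}h(0)\dd x\le\frac1{r_0^2}\int_{-r_0^2}^0\int_{B_\lambda}h\dd x\dd t\le Cp_0\le C\eta .
\]
The constant $C$ depends only on $E$, so we may take $\eta\le\delta/C$ from the outset.
\end{proof}

\section{Regularity of Shallow Water Flows with Bounded $L^2$-Norm}\label{s8}

\begin{proof}[Proof of Theorem \ref{th2}]
In the normalized variables, let $E$ be a bound for $\int_{\T^2}(|u|^2+h)\dd x$ on $[0,T^*)$. Constants depend only on $E$.

\smallskip
\textbf{1. Rescaling.} Let $0<t_1<T^*$ and $\theta=\min\{t_1,1\}$. We claim that
\begin{equation}\label{claim}
Q:=\max_{[t_1-\theta,t_1]\times\T^2}\sqrt{t-t_1+\theta}\,|u|\le\Lambda
\end{equation}
for a large constant $\Lambda=\Lambda(E)\ge1$. Suppose that $Q>\Lambda$. Let the maximum be attained at $(t_*,x_*)$, and put $s_*=t_*-t_1+\theta\le1$ and $\ell=1/(2|u(t_*,x_*)|)$. Then $|u|\le1/\ell$ during $[t_*-\frac{s_*}2,t_*]$.

Rescale at $(t_*,x_*)$ with length $\ell$. The new period is $1/\ell\ge2Q$, and the above time interval acquires length $2Q^2$. Thus \eqref{hyp} holds, and
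\[
w(0,0)=1,\qquad\quad|\nabla w(0,0)|=\tfrac14 .
\]
By Corollary \ref{cdens}, $h\le C$ on $[1-\Lambda,0]\times\R^2$.

\smallskip
\textbf{2. Contradiction.} For $r\ge1$ with $4r^2\le\Lambda-1$, \eqref{duh} gives
\begin{equation}\label{last}
\frac14\le|\nabla w_r(0,0)|+\int_0^{4r^2}\int|\nabla\Gamma_s(y)|\,(hw)(-s,y)\dd y\dd s .
\end{equation}
By Lemma \ref{level}(ii) and $w_r(0,0)\le1$, the first term is at most $C/r$. Fix $r=r(E)$ so that it is at most $\frac1{16}$.

By \eqref{min} and $|\nabla\log w|\le\frac12$, we have $w(-s,y)\le Ce^{|y|/2}$ for $s\le4r^2$. Since $h\le C$, we can fix $R'=R'(E)$ so that the region $|y|\ge R'$ contributes at most $\frac1{16}$ to the integral in \eqref{last}.

A particle that lies in $B_{R'}$ at some time in $[-4r^2,0]$ lies in $B_{R_0}$ at time $0$, where $R_0=R'+4r^2$. If $\Lambda\ge\Lambda_0(E,R_0,\delta)$, Lemma \ref{nomass} thus gives $\int_{B_{R'}}h(-s)\dd y\le\delta$ for $s\le4r^2$. The contribution of $|y|<R'$ to \eqref{last} is then at most
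\[
C\int_0^\infty\min\big\{s^{-1/2},\delta s^{-3/2}\big\}\dd s\le C\sqrt\delta .
\]
Choose $\delta=\delta(E)$ so that this is at most $\frac1{16}$, and then $\Lambda\ge\max\{\Lambda_0,4r^2+1\}$. Inequality \eqref{last} becomes $\frac14\le\frac3{16}$, which proves \eqref{claim}.

\smallskip
\textbf{3. Consequences.} Taking $t=t_1$ in \eqref{claim} and applying Corollary \ref{cdens}, we obtain \eqref{ess} on $(0,T^*)$. Lemma \ref{cont} then gives $T^*=\infty$. This also proves the first statement in \eqref{both}.

If $\int h\log h\dd x$ is bounded on $[0,T^*)$, the family $\{h(t)\}$ is uniformly integrable. Then \eqref{nonconc} holds for some $r_0$, and $T^*=\infty$ by Lemmas \ref{vel} and \ref{cont}. This proves the second statement in \eqref{both}.
\end{proof}

\appendix
\section{Two Standard Lemmas}\label{app}

The first lemma is the classical local theory of hyperbolic--parabolic systems.

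\begin{lem}[\cite{VH,Ma}]\label{local}
For smooth periodic data with $\rho_0>0$, system \eqref{cns} has a unique smooth solution with $\rho>0$ on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|(\log\rho,u)(t)\|_{W^{1,\infty}}$ is unbounded on $[0,T^*)$.
\end{lem}

For the last assertion, put $\sigma=\log\rho$ and write the system as $D_t\sigma+\diver u=0$, $D_tu+\nabla H(e^\sigma)=\nu\Delta u$. The Moser inequalities \cite[Chapter 2]{Ma} give, for each integer $k\ge3$,
\[
\frac{\mathrm d}{\mathrm dt}\|(\sigma,u)\|_{H^k}^2+\nu\|\nabla u\|_{H^k}^2\le C\big(k,\nu,P,\|(\sigma,u)\|_{W^{1,\infty}}\big)\|(\sigma,u)\|_{H^k}^2 .
\]
A bound in $W^{1,\infty}$ therefore controls all Sobolev norms, and the solution can be continued.

The second lemma is the scale-invariant form of Trudinger's inequality.

\begin{lem}[\cite{Tr}]\label{trud}
Let $S\subset\R^2$ be a square, and let $\psi\in H^1(S)$ have mean $\psi_S$ and satisfy $\int_S|\nabla\psi|^2\dd x\le E$. For every $q>0$,
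\[
\int_Se^{q|\psi-\psi_S|}\dd x\le C(q,E)\,|S| .
\]
\end{lem}

\end{document}
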